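# A short proof of the Colombo–Fathi bounds for Brenier maps onto log-concave measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be the Brenier map from the standard Gaussian onto an isotropic measure $e^{-V}dy$ on $\mathbb R^d$ with $D^2V(y)\ge c\,(d+|y|)^{-1}\mathrm{Id}$. Assuming also an upper bound on $D^2V$, Colombo and Fathi proved that $\|\nabla T(x)\|_{op}=O\big((d+|x|^2)^2\big)$. We give a short proof of the stronger bound $\|\nabla T(x)\|_{op}\le \frac12+9\sqrt{(d+|x|^2)/c}$, with no upper bound on $D^2V$. The proof compares the Brenier potential with a slightly shrunken average of two of its translates. It uses no concentration inequality, regularity theory, approximation of the measures or contraction theorem.

## 1. Known results and what is new

Throughout, $\gamma$ denotes the standard Gaussian measure on $\mathbb R^d$ and also its density. The target $\mu=e^{-V}dy$ is a probability measure with mean $0$ and covariance $\mathrm{Id}$, and $V:\mathbb R^d\to(-\infty,+\infty]$ is convex. The Brenier map from $\gamma$ to $\mu$ is $T=\nabla\varphi$, where $\varphi:\mathbb R^d\to\mathbb R$ is convex [2, 13]. We write
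$$R=R(x)=\sqrt{d+|x|^2}\ \ge 1 .$$

### Previous results

The main theorem of Colombo and Fathi is the following.

**Theorem CF** ([5, Theorem 1.3]). *Suppose that $c_1\mathrm{Id}\ge D^2V(y)\ge \frac{c_2}{d+|y|}\mathrm{Id}$ on $\mathbb R^d$, with $c_1\ge1$ and $c_2>0$. Then, for a universal constant $C$,*
$$\|\nabla T(x)\|_{op}\le \max\{Cc_1^2/c_2^2,\,1\}\,(d+|x|^2)^2 .$$
*If also $|\nabla V|\le c_1$, then $(d+|x|^2)^2$ can be replaced by $d^{4/3}+|x|^2$.*

They also prove that $|T(x)|\le CR^2$ without assumptions on $D^2V$ [5, Theorem 1.1], and they bound $\partial_{ee}\varphi/R$ in $L^p(\gamma)$ for finite $p$ [5, Theorem 1.2].

Their proof of Theorem CF has three stages.

1. The bound on $|T|$ is deduced from the Lee–Vempala concentration inequality [12].
2. The target is smoothed and made uniformly log-concave. This stage relies on stability and regularity of optimal maps.
3. A maximum principle is applied to a weighted second difference of $\varphi$. Caffarelli's contraction theorem [3] is used twice: for $T$, to show that the maximum is attained, and for $T^{-1}$, to control the terms produced by the weight.

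I know of no other proof. Fathi [7] extended the first stage to other measures. Carlier, Figalli and Santambrogio [4] and Ammari and Figalli [1] combine growth estimates with maximum principles for other classes of densities. The entropic method of Gozlan and Sylvestre [10] and Gozlan's convex-order proof of Caffarelli's theorem [9] avoid regularity theory, but their Lipschitz bounds require convexity that does not degenerate at infinity. Gwóźdź [11] obtains dimension-free Lipschitz bounds for compactly supported targets.

### The new result

**Theorem 1.**

**(a)** *For every $x\in\mathbb R^d$ and every $p\in\partial\varphi(x)$, we have $|p|\le 76\,(d+|x|^2)$.*

**(b)** *Suppose that $V$ is finite and that, for some $c>0$, we have $D^2V(y)\ge \frac{c}{d+|y|}\mathrm{Id}$ in the sense of distributions. Then $\varphi$ is $C^1$, the map $T$ is locally Lipschitz, and at every point where $T$ is differentiable,*
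$$\|\nabla T(x)\|_{op}\le \frac12+9\sqrt{\frac{d+|x|^2}{c}} .$$

In case (b), $T$ is known to be differentiable everywhere [6], but the proof does not use this.

**Theorem 1 implies both parts of Theorem CF.** Put $q=c_1/c_2$. Since $c_1\ge1$, we have $1/c_2\le q$. The Hessian bounds at $y=0$ give $c_1\ge c_2/d$, so $qR^2\ge1$. Part (b) with $c=c_2$, together with $s\le\max\{s^4,1\}$, gives
$$\|\nabla T(x)\|_{op}\le 10\sqrt q\,R\le\max\{10^4c_1^2/c_2^2,\,1\}\,R .$$
Finally, $R\le d^{4/3}+|x|^2\le (d+|x|^2)^2$. No assumption on $\nabla V$ is needed. ∎

Thus the exponent of $d+|x|^2$ drops from $2$ to $1/2$, which is optimal (Section 4). Colombo and Fathi proposed this growth rate for all isotropic log-concave targets. Our constant depends on $c$, so we do not settle that more general question.

### The idea

All of Theorem 1 comes from comparing $\varphi$ with the convex function
$$f(x)=(1-\varepsilon)\,\frac{\varphi(x+h)+\varphi(x-h)}2 .$$
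The factor $1-\varepsilon$ costs about $d\varepsilon$ in $\log\det D^2f$. In return, it pulls $\nabla f$ towards the origin, which lowers $V$ by at least about $\varepsilon(|y|-3d)$ at a point $y$. This gain is large exactly where the convexity of $V$ is weak, and the AM–GM inequality balances the two. We compare the masses of a superlevel set and of its image, so no maximum has to be attained.

The use of second differences and of the concavity of $\log\det$ is due to Caffarelli [3]. The factor $1-\varepsilon$ amounts to using $\varphi$ as a penalty, a device that also appears in the smooth maximum principle of [11].

## 2. Preliminaries

A finite convex function $f$ on $\mathbb R^d$ is twice differentiable almost everywhere by Aleksandrov's theorem, and $D^2f$ denotes this pointwise Hessian. We use two forms of the classical change of variables formula for convex gradients (McCann [14, Section 4]; see also [15, Theorem 4.8]).

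**(A)** For every convex $f:\mathbb R^d\to\mathbb R$ and every Borel $g\ge0$,
$$\int g(\nabla f)\det D^2f\,dx\le\int g\,dy .$$

**(B)** The Brenier potential satisfies $e^{-V(T(x))}\det D^2\varphi(x)=\gamma(x)$ for almost every $x$.

Neither fact requires any smoothness. Apart from the existence of $T$ and Aleksandrov's theorem, these are the only results quoted in the proof.

**Normalization.** Let $p_0\in\partial\varphi(0)$. For every $x$ and almost every $z$, convexity gives
$$\varphi(x)\ge\varphi(z)+\langle T(z),x-z\rangle\ge\varphi(0)+\langle p_0,z\rangle+\langle T(z),x-z\rangle .$$
Integrate in $d\gamma(z)$. Both $z$ and $T(z)$ have mean zero, and $\int\langle T(z),z\rangle\,d\gamma\le d$ by Cauchy–Schwarz. Hence $\varphi(x)\ge\varphi(0)-d$. After adding a constant to $\varphi$, we assume from now on that
$$\varphi\ge0,\qquad \varphi(0)=d. \tag{1}$$

The first lemma is a comparison principle. The set inclusion in its proof is Aleksandrov's, as used in McCann's uniqueness theorem [13].

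**Lemma 2.** *Let $f:\mathbb R^d\to\mathbb R$ be convex, let $a\in\mathbb R$, and let $\Omega=\{f-\varphi>a\}$. If $e^{-V(\nabla f)}\det D^2f>\gamma$ almost everywhere on $\Omega$, then $\Omega$ is empty.*

*Proof.* The set $\Omega$ is open, so $E=\bigcup_{x\in\Omega}\partial f(x)$ is $\sigma$-compact. If $T(z)\in\partial f(x)$ for some $x\in\Omega$, then
$$f(z)-f(x)\ge\langle T(z),z-x\rangle\ge\varphi(z)-\varphi(x),$$
so $z\in\Omega$. Thus $T^{-1}(E)\subset\Omega$. If $\Omega$ were nonempty, (A) with $g=\mathbf 1_Ee^{-V}$ would give
$$\gamma(\Omega)<\int_\Omega e^{-V(\nabla f)}\det D^2f\,dx\le\mu(E)=\gamma(T^{-1}(E))\le\gamma(\Omega),$$
a contradiction. ∎

The second lemma is an explicit form of the familiar exponential decay of isotropic log-concave densities. Its first step is an inequality of Fradelizi [8], which we reprove.

**Lemma 3.** *$V(0)$ is finite, and $V(y)\ge V(0)+|y|-3d$ for every $y$.*

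*Proof.* The barycentre $0$ is an interior point of the convex set $\{V<\infty\}$. Fix $y$ in this set and $0<t<1$, and write $z_t=(1-t)z+ty$. For Borel $g\ge0$, a change of variables and the convexity of $V$ give
$$\int g\,d\mu=(1-t)^d\!\int g(z_t)e^{-V(z_t)}dz\ \ge\ (1-t)^de^{-tV(y)}\!\int g(z_t)\,e^{tV(z)}d\mu(z). \tag{2}$$

First take $g=1$. Jensen's inequality gives $\int e^{tV}d\mu\ge e^{tV(0)}$, so $V(y)\ge V(0)+\frac dt\log(1-t)$. Letting $t\to0$ shows that $V\ge V(0)-d$ everywhere.

Now use this lower bound for $V(z)$ in (2), and take $g(z)=(1+\langle u,z\rangle)^2$, where $u$ is a unit vector with $\langle u,y\rangle=|y|$. Since $\mu$ has mean $0$ and covariance $\mathrm{Id}$, we get
$$1\ge(1-t)^d\,e^{t(V(0)-d-V(y))}\,\frac{(1+t|y|)^2+(1-t)^2}{2}.$$
The right side equals $1$ at $t=0$, so its derivative there is nonpositive. That derivative is $V(0)-V(y)+|y|-2d-1$. ∎

## 3. Proof of Theorem 1

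We treat both parts together, setting $c=0$ in case (a). Whenever $V(y_+)$ and $V(y_-)$ are finite,
$$\frac{V(y_+)+V(y_-)}2-V\Big(\frac{y_++y_-}2\Big)\ge\frac{c\,|y_+-y_-|^2}{8N},\qquad N=d+|y_+|+|y_-|, \tag{3}$$
because $V-\frac c{2N}|\cdot|^2$ is convex on the closed ball of radius $|y_+|+|y_-|$ about $0$.

**Proposition 4.** *For all $x,h\in\mathbb R^d$ and $0<\varepsilon\le\frac12$,*
$$(1-\varepsilon)\big[\varphi(x+h)+\varphi(x-h)\big]-2\varphi(x)\ \le\ \frac{|h|\,(|h|^2+10d\varepsilon)}{\max\{\varepsilon,\sqrt{c\varepsilon}\}} . \tag{4}$$

*Proof.* For $h=0$ this follows from $\varphi\ge0$. Fix $h\neq0$ and $\varepsilon$, and put
$$b=|h|^2+10d\varepsilon,\qquad k=\max\{\varepsilon,\sqrt{c\varepsilon}\},\qquad f(x)=\tfrac{1-\varepsilon}2\big[\varphi(x+h)+\varphi(x-h)\big].$$
We must show that $\Omega=\{2(f-\varphi)>|h|b/k\}$ is empty. We do so by checking the hypothesis of Lemma 2.

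For almost every $x\in\Omega$, equation (B) holds at both $x+h$ and $x-h$. Fix such an $x$, and write
$$y_\pm=T(x\pm h),\qquad m=\frac{y_++y_-}2,\qquad r=|y_+-y_-|,\qquad W=\frac{V(y_+)+V(y_-)}2 .$$
Let $N$ be as in (3). By (B), $W$ is finite and both matrices $D^2\varphi(x\pm h)$ are positive definite.

*The points $y_\pm$ are far apart.* Since $x\in\Omega$, and $\varphi$ is nonnegative and convex,
$$\frac{|h|b}k<(1-\varepsilon)\big[\varphi(x+h)+\varphi(x-h)-2\varphi(x)\big]\le(1-\varepsilon)\langle y_+-y_-,h\rangle .$$
Hence
$$(1-\varepsilon)kr>b. \tag{5}$$

*The determinant.* The average of $\log\gamma(x\pm h)$ is $\log\gamma(x)-|h|^2/2$, and $\log(1-\varepsilon)\ge-\frac32\varepsilon$. So the concavity of $\log\det$ and (B) give
$$\log\det D^2f(x)\ge W+\log\gamma(x)-\tfrac12\big(|h|^2+3d\varepsilon\big). \tag{6}$$

*The density.* We have $\nabla f(x)=(1-\varepsilon)m$. Using the convexity of $V$, and then (3) and Lemma 3, we get
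$$\begin{aligned}
W-V(\nabla f(x))&\ge(1-\varepsilon)\big(W-V(m)\big)+\varepsilon\big(W-V(0)\big)\\
&\ge(1-\varepsilon)\frac{cr^2}{8N}+\frac{\varepsilon(N-7d)}2\\
&\ge\tfrac12\big((1-\varepsilon)kr-7d\varepsilon\big).
\end{aligned} \tag{7}$$
The last step uses $\frac{cr^2}{4N}+\varepsilon N\ge kr$. Indeed, this sum is at least $\varepsilon r$ because $N\ge r$, and at least $\sqrt{c\varepsilon}\,r$ by AM–GM.

Adding (6) and (7), and then using (5), we obtain
$$\log\frac{e^{-V(\nabla f(x))}\det D^2f(x)}{\gamma(x)}\ge\tfrac12\big((1-\varepsilon)kr-b\big)>0 .$$
By Lemma 2, $\Omega$ is empty. ∎

We now apply (4) twice. First take $x=0$, $h=z$ and $\varepsilon=\frac12$. By (1), this gives
$$\varphi(z)\le4d+\frac{4|z|\,(|z|^2+5d)}{\max\{1,\sqrt{2c}\}}\qquad\text{for all }z\in\mathbb R^d. \tag{8}$$

**Proof of (a).** Write $p=|p|u$ with $|u|=1$. Since $|x+Ru|\le2R$, convexity, (1) and (8) give
$$R|p|\le\varphi(x+Ru)-\varphi(x)\le4d+8R(4R^2+5d)\le76R^3 .\qquad∎$$

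**Proof of (b).** By (8), $\varphi(x)\le4R^2+15R^3/\sqrt c$. Let $e$ be a unit vector and let $0<t\le1$. Apply (4) with $h=te$ and $\varepsilon=t^2/(16R^2)\le t^2/16$. This yields
$$\begin{aligned}
\Big(1-\frac{t^2}{16}\Big)\frac{\varphi(x+te)+\varphi(x-te)-2\varphi(x)}{t^2}
&\le\frac{\varphi(x)}{8R^2}+\Big(1+\frac{10d}{16R^2}\Big)\frac{4R}{\sqrt c}\\
&\le\frac12+\Big(\frac{15}8+\frac{13}2\Big)\frac R{\sqrt c}\\
&\le L(x):=\frac12+\frac{9R}{\sqrt c}.
\end{aligned}$$
Letting $t\to0$ gives $0\le\partial_{ee}\varphi\le L$ in the sense of distributions, for every unit vector $e$. By polarization, the distributional Hessian of $\varphi$ is a locally bounded function, and its operator norm is at most $L$ almost everywhere.

Hence $\varphi$ is $C^1$, and on each ball $B$ the map $T$ is Lipschitz with constant $\sup_BL$. Since $L$ is continuous, shrinking $B$ to a point $x$ where $T$ is differentiable gives $\|\nabla T(x)\|_{op}\le L(x)$. ∎

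This completes the proof of Theorem 1, and therefore of Theorem CF.

## 4. Complements

**The exponent is optimal.** Let $d=1$. Take the density proportional to $\exp\big(|y|-(1+|y|)\log(1+|y|)\big)$, whose potential has second derivative $1/(1+|y|)$, and rescale it to have variance one. The resulting $V$ satisfies the Hessian bounds of Theorem CF, increases on $[0,\infty)$, and is $O(y\log y)$ as $y\to\infty$. For $x\ge0$,
$$e^{-V(T(x)+1)}\le\mu\big([T(x),\infty)\big)=\gamma\big([x,\infty)\big)\le e^{-x^2/2}.$$
So for large $x$, $T(x)$ is at least a positive constant times $x^2/\log x$. Consequently $T'(x)$ is not $O(x^\alpha)$ for any $\alpha<1$.

**The $L^p$ estimate of [5] holds in $L^\infty$.** Under the Hessian bounds of Theorem CF, the proof of [5, Theorem 1.2] concludes that
$$\big\|\partial_{ee}\varphi/R\big\|_{L^{p+2}(\gamma)}\le\max\Big\{1,\ \frac C{c_2}\Big(1+\frac{p\sqrt{c_1}}{4\sqrt d}\Big)\Big\}\qquad(p\ge0).$$
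The statement there omits the maximum with $1$. It cannot be dropped, as the case $\mu=\gamma$, $c_2=d$, $p=0$ shows for large $d$. Theorem 1(b) gives the stronger pointwise bound
$$0\le\frac{\partial_{ee}\varphi}R\le\frac12+\frac9{\sqrt{c_2}}\le\max\Big\{1,\frac{324}{c_2}\Big\}.$$

**Targets with Gaussian concentration.** Theorem 1(a) is the first half of [5, Theorem 1.1]. The second half concerns a centred measure $\mu$, not necessarily isotropic or log-concave, such that $\mu(F\ge\int F\,d\mu+s)\le e^{-\beta s^2/2}$ for all $1$-Lipschitz $F$ and all $s\ge0$. It asserts that $|T(x)|\le12\beta^{-1/2}\sqrt{|x|^2+17d}$. This plays no role above. For completeness we prove it by the monotonicity argument of [5, 7], with no claim of novelty.

By scaling, assume $\beta=1$. Integrating the tail bound shows that each coordinate has second moment at most $4$, so $\int|y|\,d\mu\le2\sqrt d$. Let $p=|p|u\in\partial\varphi(x)$ with $|u|=1$, and put
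$$\rho=\sqrt{2d},\qquad w=x+2\rho u,\qquad S=\sqrt{|x|^2+9d}.$$
For almost every $z\in B(w,\rho)$, monotonicity gives
$$3\rho\,|T(z)|\ge\langle T(z),z-x\rangle\ge\langle p,z-x\rangle\ge\rho|p| .$$
By the symmetry of the ball and Markov's inequality, it follows that
$$\mu\big(|y|\ge|p|/3\big)\ge\gamma(B(w,\rho))\ge e^{-|w|^2/2}\gamma(B(0,\rho))\ge\tfrac12e^{-|x|^2-8d}\ge e^{-S^2}.$$
Concentration for $F(y)=|y|$ now gives $|p|/3\le2\sqrt d+\sqrt2\,S$. Hence $|p|\le7S$, which implies the stated bound.
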